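# A direct proof of Stevenson's theorem on derived categories of absolutely flat rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be the absolutely flat approximation of a commutative ring with noetherian spectrum. Stevenson proved that the subsets of $\operatorname{Spec}R$ classify the localising subcategories of $\mathsf D(R)$, and that $\mathsf D(R)$ satisfies the telescope conjecture. We give a one-page elementary proof of both statements. It rests on one observation: every nonzero complex of $R$-modules has a nonzero direct summand which is a complex of vector spaces over a residue field.

## 1. Introduction

All rings are commutative and unital. A ring $R$ is *absolutely flat* if $r\in r^2R$ for every $r\in R$. Every ring $S$ has a universal map to an absolutely flat ring, its *absolutely flat approximation* [Ol, Proposition 5]:
$$S^{\mathrm{abs}}=S[x_s\mid s\in S]\big/\big(s^2x_s-s,\ \ x_s^2s-x_s\mid s\in S\big).$$

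We write $\mathsf D(R)$ for the unbounded derived category and $k(P)$ for the residue field at a prime $P$. We write $\operatorname{Loc}(\dots)$ for the localising subcategory generated by a class of objects.

**Theorem (Stevenson [St14]).** *Let $S$ be a ring whose spectrum is a noetherian space, and let $R=S^{\mathrm{abs}}$.*

**(a)** *The assignments*
$$\tau(W)=\operatorname{Loc}(k(P)\mid P\in W),\qquad \sigma(\mathcal L)=\{P\mid k(P)\otimes\mathcal L\neq0\}$$
*are mutually inverse, order-preserving bijections between the subsets of $\operatorname{Spec}R$ and the localising subcategories of $\mathsf D(R)$. Every localising subcategory is the kernel of tensoring with a module.*

**(b)** *Every smashing subcategory of $\mathsf D(R)$ is generated by compact objects of $\mathsf D(R)$.*

### Previous results and proofs

The original proof of (a) starts from the local-to-global theorem of [St13] for $\mathsf D(S)$. It transports that theorem to $\mathsf D(R)$ using Thomason's classification and base change for Balmer–Favi idempotents. The proof of (b) adds a theorem of Krause on smashing quotients and an analysis of their Balmer spectra.

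Stevenson later extended (a) to all semi-artinian absolutely flat rings, by induction on Cantor–Bendixson rank [St17, Theorem 6.3]. See [Zo] and [St26, §§4.7–4.8] for developments of this approach.

The shortest route to (a) that I know in the literature has three stages.

1. Show that $S^{\mathrm{abs}}$ is semi-artinian. In [St14] this is deduced from the derived-category results, and an alternative via Cantor–Bendixson rank is indicated.
2. Filter modules by simple modules to show that the residue fields generate $\mathsf D(R)$. This is the base case of a theorem of Balchin, Gómez and Stevenson [BGS, Theorem 2.1].
3. Pass from $\mathsf D(R)$ to its localising subcategories, using that they are tensor ideals. This is carried out for all point-generated schemes by Alonso, Jeremías and Loureiro [AJL].

Part (b) holds for every absolutely flat ring. Bazzoni and Šťovíček proved this using their description of smashing localisations by homological epimorphisms [BŠ, §7]. Other proofs use universal localisations [Zh], stalk-locality of the telescope conjecture [HHZ], or tensor triangular geometry [BBB].

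### What is new

The contribution of this note is the proof, which replaces the three stages above by one argument on the subcomplexes of a given complex $X$.

The simple subquotients of $X$ need not lie in $\operatorname{Loc}(X)$, as one sees by taking $X$ acyclic. This is why stage 3 is needed. We instead choose each new layer to be a *direct summand* of the remaining quotient of $X$, so that it lies in $\operatorname{Loc}(X)$ automatically. Such a summand comes straight from the presentation of $S^{\mathrm{abs}}$ (Lemma 1). Part (b) then follows by looking at the annihilator of one cohomology class.

The proof uses no tensor triangular geometry, local-to-global principle, dimension theory or Brown representability. It needs no description of $\operatorname{Spec}S^{\mathrm{abs}}$. It does not even use that $R$ generates $\mathsf D(R)$ or that localising subcategories are tensor ideals. Beyond the first properties of derived categories, its only input is closure of localising subcategories under directed unions. The earlier proofs also use this, in the form of closure under homotopy colimits, and we prove it in the appendix.

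Two devices are borrowed. Maximising an annihilator is the classical way to find associated primes. Combining Zorn's lemma with direct limits is familiar from the noetherian theory, where it is applied to specialisation-closed subsets; see [Ne, §2] and [AJL, §3].

Section 3 contains the proof. Section 4 recovers the remaining results of [St14] on derived categories, together with the later extensions of (a) and (b).

## 2. Conventions

**Rings.** Let $R$ be absolutely flat. If $r=r^2x$, then $e=rx$ is idempotent and $eR=rR$. Hence $R/P$ is a field for every prime $P$. If $r\in P$, then $r$ is killed by $1-e\notin P$, so
$$R_P=R/P=k(P).$$
Thus $k(P)\otimes X=X_P$ for every complex $X$. We put
$$\operatorname{supp}X=\{P\mid X_P\text{ is not acyclic}\}.$$
Then $\operatorname{supp}k(P)=\{P\}$ and $\sigma(\mathcal L)=\bigcup_{X\in\mathcal L}\operatorname{supp}X$.

**Subcategories.** A *localising* subcategory $\mathcal L\subseteq\mathsf D(R)$ is a strictly full triangulated subcategory closed under direct sums. We use three standard properties, valid over any ring.

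- $\mathcal L$ is closed under direct summands.
- If two terms of a short exact sequence of complexes lie in $\mathcal L$, so does the third.
- **(U)** A complex which is a directed union of subcomplexes lying in $\mathcal L$ itself lies in $\mathcal L$. See [AJS, Theorems 2.2 and 3.1], or the appendix.

Put $\mathcal L^\perp=\{Y\mid\operatorname{Hom}(X,Y)=0\text{ for all }X\in\mathcal L\}$. The subcategory $\mathcal L$ is *smashing* if its inclusion has a right adjoint that preserves direct sums. In that case $\mathcal L^\perp$, the kernel of this adjoint, is localising. Moreover, the counit gives a triangle
$$\Gamma\longrightarrow R\xrightarrow{\ u\ }A\longrightarrow\Sigma\Gamma,\qquad \Gamma\in\mathcal L,\quad A\in\mathcal L^\perp. \tag{1}$$

## 3. The proof

In this section $\operatorname{Spec}S$ is noetherian and $R=S^{\mathrm{abs}}$.

**Lemma 1.** *For every nonzero $R$-module $M$ there is an idempotent $e\in R$ such that $eM$ is nonzero and is killed by a maximal ideal of $R$.*

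*Proof.* Since $s=s^2x_s$ in $R$, the annihilator in $S$ of any $R$-module is a radical ideal. The radical ideals of $S$ satisfy the ascending chain condition. So among the idempotents $e$ with $eM\ne0$ we may choose one for which $\operatorname{Ann}_S(eM)$ is maximal.

Suppose that $s\in S$ does not kill $eM$. The idempotent $f=1-sx_s$ satisfies $sf=0$, so $\operatorname{Ann}_S(feM)$ strictly contains $\operatorname{Ann}_S(eM)$. Hence $feM=0$.

Thus, in the nonzero ring $K=R/\operatorname{Ann}_R(eM)$, every $s\in S$ satisfies either $sx_s=1$ or $s=0$. In the second case $x_s=x_s^2s=0$. So the image of $S$ is a domain whose field of fractions lies in $K$ and contains every $x_s$. This field is therefore all of $K$. ∎

**Proposition 2.** *Every localising subcategory $\mathcal L$ of $\mathsf D(R)$ is generated by the residue fields it contains.*

*Proof.* Let $\mathcal L'\subseteq\mathcal L$ be the localising subcategory generated by these residue fields, and let $X$ be a complex in $\mathcal L$. By (U) and Zorn's lemma, $X$ has a subcomplex $Y$ which is maximal among those lying in $\mathcal L'$. The quotient $Z=X/Y$ lies in $\mathcal L$.

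Suppose that $Y\neq X$. Lemma 1, applied to $\bigoplus_nZ^n$, gives an idempotent $e$ such that $eZ$ is a nonzero complex of vector spaces over some $k(P)$. As a direct summand of $Z$, it lies in $\mathcal L$.

In $\mathsf D(R)$ the complex $eZ$ is isomorphic to its cohomology, which is a direct sum of shifts of $k(P)$. Either this sum is zero, or $k(P)\in\mathcal L$. In both cases $eZ\in\mathcal L'$.

The preimage of $eZ$ in $X$ is an extension of $eZ$ by $Y$, so it lies in $\mathcal L'$. It strictly contains $Y$, which is a contradiction. Hence $X=Y\in\mathcal L'$. ∎

**Proof of (a).** Proposition 2 says that $\tau$ is surjective. For $W\subseteq\operatorname{Spec}R$, the complexes with support in $W$ form a localising subcategory, and it contains $k(P)$ exactly when $P\in W$. So Proposition 2 also gives
$$\tau(W)=\{X\mid\operatorname{supp}X\subseteq W\}. \tag{2}$$
Hence $\sigma\tau(W)=W$, and $\sigma$ and $\tau$ are inverse bijections. Both clearly preserve inclusions. By (2), $\tau(W)$ is the kernel of tensoring with the module $\bigoplus_{P\notin W}k(P)$. ∎

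In particular, for every complex $X$,
$$P\in\operatorname{supp}X\quad\Longrightarrow\quad k(P)\in\operatorname{Loc}(X). \tag{3}$$

**Proof of (b).** Let $\mathcal L$ be smashing, take the triangle (1), and let $k(P)\in\mathcal L$. Then $k(P)\notin\mathcal L^\perp$, whereas $\operatorname{Loc}(A)\subseteq\mathcal L^\perp$. By (3), $A_P$ is acyclic. So the class $u\in\operatorname{Hom}(R,A)=H^0(A)$ is killed by an element outside $P$, and hence by an idempotent $e\notin P$.

The equation $eu=0$ says that $u$ vanishes on the summand $eR$ of $R$. So the split inclusion $eR\to R$ factors through $\Gamma$. Thus $eR$ is a summand of $\Gamma$ and lies in $\mathcal L$. Since $e\notin P$, (3) gives $k(P)\in\operatorname{Loc}(eR)$.

By Proposition 2, $\mathcal L$ is therefore generated by the modules $eR$ that it contains. These are summands of $R$, so they are compact. ∎

## 4. Complements

Nothing in this section is needed for the Theorem. After Lemma 1, the proof used only that $R$ is absolutely flat and satisfies the conclusion of that lemma. Call this conclusion $(*)$.

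### 4.1. Semi-artinian rings

A ring is *semi-artinian* if every nonzero cyclic module has a simple submodule. The following dichotomy is due to Stevenson [St14, St17].

**Proposition 3.** *Let $R$ be absolutely flat.*

1. *If $R$ is semi-artinian, then (a) and (b) hold for $R$.*
2. *Otherwise the residue fields do not generate $\mathsf D(R)$, and some cohomological Bousfield class is not a Bousfield class.*

*Proof.* (1) Let $M\ne0$ and put $J=\operatorname{Ann}_RM$. The module $R/J$ has a simple submodule, say with annihilator $P$. It is cyclic, hence generated by the class of an idempotent $e$. Then $e\notin J$ and $Pe\subseteq J$. So $eM\neq0$ and $PeM=0$, which is $(*)$.

(2) We use an injective hull, as in the remark ending [BGS, §2]. Let $E$ be the injective hull of a nonzero module with no simple submodule. Then $E$ has no simple submodule either. So the cohomological Bousfield class
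$${}^\perp E=\{X\mid\operatorname{Hom}(X,\Sigma^nE)=0\text{ for all }n\}$$
is a localising subcategory that contains every $k(P)$ but not $R$.

If a Bousfield class $\ker(Y\otimes-)$ contains every $k(P)$, then $\operatorname{supp}Y=\varnothing$. So $Y$ is acyclic and the class is all of $\mathsf D(R)$. Hence ${}^\perp E$ is not a Bousfield class. ∎

In particular, the ring $S^{\mathrm{abs}}$ of the Theorem is semi-artinian.

### 4.2. The telescope conjecture in general

A small change to the proof of (b) gives the result of Bazzoni and Šťovíček [BŠ].

**Proposition 4.** *Statement (b) holds for every absolutely flat ring $R$.*

*Proof.* For an ideal $I$ and a complex $X$, the subcomplex $IX$ is the directed union of the summands $eX$, where $e$ runs over the idempotents of $I$. By (U), both $IX$ and $X/IX$ lie in $\operatorname{Loc}(X)$. Taking $I=P$ proves (3) for $R$, since $X/PX=X_P$ is a complex of $k(P)$-vector spaces.

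Now let $\mathcal L$ be smashing, and put $I=\operatorname{Ann}_R(u)$ with $u$ as in (1). As before, $eR\in\mathcal L$ for each idempotent $e\in I$.

Let $X\in\mathcal L$. If $P\supseteq I$, then $P\in\operatorname{supp}A$, so $k(P)\in\mathcal L^\perp$ by (3). Then $k(P)\notin\mathcal L$, so $(X/IX)_P=X_P$ is acyclic, again by (3). If $P\not\supseteq I$, then $(X/IX)_P=0$. Hence $X/IX$ is acyclic, and $X\cong IX=\bigcup_{e\in I}eX$ in $\mathsf D(R)$.

Each $eX$ lies in $\operatorname{Loc}(eR)$, because the ring $eR$ generates its own derived category. By (U), $X\in\operatorname{Loc}(eR\mid e=e^2\in I)$. ∎

### 4.3. Schemes

Stevenson also proves the Theorem for localising and smashing tensor ideals on $X^{\mathrm{abs}}$, where $X$ is a topologically noetherian scheme. This case is covered too, because $X^{\mathrm{abs}}$ is affine.

Indeed, cover $X$ by finitely many affine opens $U_i=\operatorname{Spec}S_i$. By construction their preimages in $X^{\mathrm{abs}}$ are $V_i=\operatorname{Spec}S_i^{\mathrm{abs}}$. Each $U_i\cap U_j$ is a finite union of basic opens $D(s)$ of $U_i$, whose preimages $D(sx_s)$ are open and closed in $V_i$. So the sets $V_i\setminus\bigcup_{j<i}V_j$ partition $X^{\mathrm{abs}}$ into affine opens.

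Thus $X^{\mathrm{abs}}=\operatorname{Spec}R$, where $R$ is a finite product of quotients of the rings $S_i^{\mathrm{abs}}$. Absolute flatness and $(*)$ pass to quotients and finite products, so (a) and (b) hold for $R$. By (2), all localising subcategories of $\mathsf D(R)$ are tensor ideals.

## Appendix: proof of (U)

This is the usual bar construction. Let $Y=\bigcup_iY_i$ be a directed union of subcomplexes $Y_i\in\mathcal L$. Put
$$B_{-1}=Y,\qquad B_n=\bigoplus_{i_0\le\dots\le i_n}Y_{i_0}\quad(n\ge0).$$
Write $y[i_0,\dots,i_n]$ for the element $y$ of the indicated summand, and put $y[\,]=y\in B_{-1}$. The maps
$$\partial\big(y[i_0,\dots,i_n]\big)=\sum_{k=0}^n(-1)^k\,y[i_0,\dots,\widehat{i_k},\dots,i_n]$$
make $B$ a double complex. Let $T$ be its direct-sum total complex, with differential $\partial+(-1)^nd_Y$ on $B_n$.

For each index $j$, the family $(Y_i)_{i\le j}$, whose union is $Y_j$, defines in the same way a subcomplex $T_j\subseteq T$. The map
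$$y[i_0,\dots,i_n]\longmapsto(-1)^{n+1}y[i_0,\dots,i_n,j]$$
is a contracting homotopy of $T_j$. Since $T$ is the directed union of the $T_j$, it is acyclic. Hence $Y$ is isomorphic in $\mathsf D(R)$ to the quotient $F$ of $T$ by the column $B_{-1}$.

Let $F_N\subseteq F$ be the subcomplex formed by the columns $B_0,\dots,B_N$. Each of these columns lies in $\mathcal L$, so $F_N\in\mathcal L$ by induction on $N$. The exact sequence
$$0\longrightarrow\bigoplus_NF_N\xrightarrow{\ 1-\mathrm{shift}\ }\bigoplus_NF_N\longrightarrow F\longrightarrow0$$
now gives $F\in\mathcal L$. ∎
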